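\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{pb}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\let\div\undefined\DeclareMathOperator{\div}{div}
\renewcommand{\u}{\mathbf{u}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\mesh}{\mathcal{T}_h}
\newcommand{\bub}{\mathfrak{b}}

\begin{document}

\title{The pressure of the MINI element\\ on unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Standard theory gives order one for the pressure of the MINI element, while computations on unstructured meshes regularly show order $3/2$. We determine the true behavior on quasi-uniform meshes of convex polygons and polyhedra. Under a mild condition on the flow at the wall, no mesh gives an order above $3/2$, and an arbitrarily small random displacement of the vertices of any mesh reduces the order to exactly one, with overwhelming probability. We prove that four quadratic flows (fifteen in 3D) decide the order for all smooth solutions, and that order $3/2$ holds on nearly symmetric meshes. Finally, a correction of the right hand side gives a second order pressure on every mesh, also for the lowest order MINI virtual element on polygons.

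\

\textbf{MSC Class:} 65N12, 65N15, 65N30
\end{abstract}

\maketitle

\section{Introduction}

The MINI element~\cite{ABF} is one of the simplest stable discretizations of the Stokes equation. Velocity and pressure are continuous and piecewise linear, and one bubble per element is added to each velocity component. Bertoluzza, Credali and Prada~\cite{BCP} recently carried the construction over to polygonal meshes by means of virtual elements.

The element is unbalanced. Its pressure space approximates to second order in $L^2$, but the theory of mixed methods~\cite{BBF} couples the pressure error to the velocity gradient and gives only first order. Computations usually show something in between. Eichel, Tobiska and Xie~\cite{ETX} proved order $3/2$ on three-directional triangulations. Cioncolini and Boffi observed the same order on automatically generated unstructured meshes, in two~\cite{CB2} and in three dimensions~\cite{CB3}, and suggested that superconvergence extends to such meshes. The effect appears again in~\cite[Section~10.3]{BCP}, and it is still reported as an experimental observation in~\cite{CVV}. To our knowledge, there is neither a proof nor a counterexample for general meshes, and it is not known whether the exponent $3/2$ can be improved by a better mesh.

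We answer these questions for quasi-uniform simplicial meshes of a convex polytope in $\RE^d$, $d=2,3$. The lower bounds hold for every $C^2$ flow with no-slip walls whose viscous force $\Delta\u$ is not everywhere tangent to the wall. In two dimensions this only excludes flows with identically zero wall shear stress.
\begin{enumerate}[(i)]
\item \emph{Superconvergence fails on almost all meshes.} Take any mesh and move its interior vertices independently at random by at most $\varepsilon h$ in each coordinate, with $\varepsilon>0$ as small as one likes. Then $\|p-p_h\|_0\ge ch$ with probability at least $1-\exp(-ch^{-d})$ (Theorem~\ref{thm:random}).
\item \emph{The order $3/2$ is a barrier.} On every mesh, $\|p-p_h\|_0\ge ch^{3/2}$ (Theorem~\ref{thm:wall}).
\item \emph{A finite test decides the order.} A family of meshes gives order $s$ for all smooth solutions if and only if it does so for four quadratic flows when $d=2$, or fifteen when $d=3$ (Theorem~\ref{thm:test}). Order $3/2$ holds on nearly symmetric meshes, including uniform refinements of an arbitrary tetrahedral mesh (Theorem~\ref{thm:sym}). Every order in $[1,3/2]$ occurs (Corollary~\ref{cor:all}).
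\item \emph{Second order can be restored.} Keeping the MINI matrix and iterating on the right hand side gives $O(h^2)$ on every mesh. This also holds for the lowest order virtual element of~\cite{BCP} (Theorem~\ref{thm:corr}).
\end{enumerate}

Several of our tools have a history. Describing the error through its values on polynomials is the corrector idea of homogenization; it was used on periodic meshes in~\cite{BSUG}, whereas our expansion needs no periodicity. The symmetry argument follows~\cite{BK,BX}. Pressure boundary layers of stabilized methods are discussed in~\cite{DH}. The lower bounds use a defect measure, in the spirit of~\cite{Tartar}. The final iteration combines defect correction~\cite{Stetter} with polynomial preserving recovery~\cite{ZN}; a different remedy, by projection onto a coarser mesh, is studied in~\cite{WY}. The main new ingredient is Proposition~\ref{prop:obs}. It shows that discrete incompressibility is incompatible with a sharp change in the density of the approximation error, whether this change is caused by a wall or by the mesh.

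Sections~\ref{sec:notation} and~\ref{sec:cont} fix the setting. In Section~\ref{sec:mini} the pressure error is reduced to the divergence of a Ritz projection. Section~\ref{sec:exp} contains the error expansion and the upper bounds. The local obstruction is proved in Section~\ref{sec:obs} and turned into lower bounds in Section~\ref{sec:lower}. The correction is the subject of Section~\ref{sec:cond}, and Section~\ref{sec:concl} closes the paper.

\section{Notation}\label{sec:notation}

Throughout, $\Omega\subset\RE^d$, $d=2,3$, is a bounded convex polytope. We write $(\cdot,\cdot)_D$ for the product of $L^2(D)$, $\|\cdot\|_{r,D}$ and $|\cdot|_{r,D}$ for the norm and seminorm of $H^r(D)$, and $\|\cdot\|_{r,\infty}$ for the norm of $W^{r,\infty}(\Omega)$. The set $D$ is omitted when $D=\Omega$. Functions in $L^2_0(\Omega)$ have zero mean. Bold letters denote vector fields, on which scalar operators act componentwise.

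A \emph{$(\sigma,h)$-mesh} is a conforming simplicial mesh $\mesh$ in which each simplex $K$ has diameter at most $h$ and contains a ball of radius $\sigma h$. The barycenter of $K$ is $x_K$, and $\lambda_z$ is the hat function of the vertex $z$. The constants $c,C>0$ may depend on $\Omega$ and $\sigma$, and on other fixed data where indicated, but never on $h$ or on the particular mesh. The parameter $h$ is always assumed small enough.

\section{The continuous problem}\label{sec:cont}

Let $a(\u,\v)=(\nabla\u,\nabla\v)$ and $b(\v,q)=(\div\v,q)$. We use $a$ also for scalar functions, and $a^K$ for its restriction to $K$.

\begin{pb}\label{pb:stokes}
Find $\u\in H^1(\Omega)^d$, with prescribed trace, and $p\in L^2_0(\Omega)$ such that $\div\u=0$ and
\[
a(\u,\v)-b(\v,p)=(\f,\v)\qquad\forall\v\in H^1_0(\Omega)^d .
\]
\end{pb}

We always assume $\u\in H^2(\Omega)^d$. The lower bounds are proved under the following hypothesis, where $\mathbf n$ is the unit normal.
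\begin{enumerate}
\item[(H)] $\u\in C^2(\overline\Omega)^d$, $\u=\mathbf0$ on $\partial\Omega$, and $\Delta\u\cdot\mathbf n\neq0$ at some point $x_0$ in the relative interior of a facet of $\Omega$.
\end{enumerate}

\begin{rem}
Let $d=2$ and let $\u\in C^2(\overline\Omega)^2$ be divergence free and zero on $\partial\Omega$. On a side $\{y=0\}$ we have $\Delta u_2=-\partial_x(\partial_yu_1)$, and $\nabla\u$ vanishes at the corners. Hence (H) holds unless $\partial_{\mathbf n}\u\equiv\mathbf0$ on $\partial\Omega$. It holds, for instance, for Test~1 of~\cite{BCP}.
\end{rem}

\section{The MINI element and its pressure error}\label{sec:mini}

Let $X_h$ be the space of continuous piecewise linear functions and $I_h$ the nodal interpolant onto it. Let $\bub_K$ be the product of the barycentric coordinates of $K$. We set
\[
Y_h=X_h\oplus\operatorname{span}\{\bub_K\},\qquad Y_h^0=Y_h\cap H^1_0(\Omega),\qquad \V_h=(Y_h^0)^d,\qquad Q_h=X_h\cap L^2_0(\Omega).
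\]

\begin{pb}\label{pb:mini}
Find $\u_h\in I_h\u+\V_h$ and $p_h\in Q_h$ such that
\[
a(\u_h,\v)-b(\v,p_h)=(\f,\v),\qquad b(\u_h,q)=0\qquad\forall\v\in\V_h,\ \forall q\in Q_h .
\]
\end{pb}

The pair $(\V_h,Q_h)$ is uniformly inf-sup stable, so that $\|p-p_h\|_0\le Ch(\|\u\|_2+\|p\|_1)$; see~\cite{ABF,BBF}.

\subsection{The Ritz error}

For $v\in H^2(\Omega)$, let $R_hv\in I_hv+Y_h^0$ be defined by $a(v-R_hv,w)=0$ for all $w\in Y_h^0$, and set
\[
\err v=v-R_hv .
\]
Linear functions and bubbles are $a^K$-orthogonal. Therefore, if $R_h^1$ is the analogous projection for $X_h$,
\begin{equation}\label{eq:split}
R_hv=R_h^1v+\sum_Kc_K(v)\,\bub_K,\qquad c_K(v)=-\frac{(\Delta v,\bub_K)_K}{|\bub_K|_{1,K}^2},
\end{equation}
and $|\bub_K|_{1,K}^2$ is a fixed multiple of $|K|\sum_{z\in K}|\nabla\lambda_z|^2$.

On convex polytopes, $\|\nabla R_h^1v\|_{0,\infty}\le C\|\nabla v\|_{0,\infty}$ for all $v\in W^{1,\infty}(\Omega)\cap H^1_0(\Omega)$. This is proved in~\cite{RS} for $d=2$ and in~\cite{GLRS} for $d=3$. Applying it to $v-I_hv$ and using~\eqref{eq:split}, we get
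\begin{equation}\label{eq:max}
\|\nabla\err v\|_{0,\infty}\le Ch\,\|v\|_{2,\infty}\qquad\forall v\in W^{2,\infty}(\Omega)\cap H^1_0(\Omega).
\end{equation}

We also need superapproximation~\cite{NS}. For $w=w^1+\sum_Kc_K\bub_K\in Y_h$, with $w^1\in X_h$, and for $\omega\in W^{2,\infty}(\Omega)$, put $J_\omega w=I_h(\omega w^1)+\sum_K\omega(x_K)c_K\bub_K$. Then
\begin{equation}\label{eq:super}
|\omega w-J_\omega w|_{1,K}\le Ch\,\|\omega\|_{2,\infty}\|w\|_{1,K}.
\end{equation}
For the linear part this follows from $|\omega w^1|_{2,K}\le C\|\omega\|_{2,\infty}\|w^1\|_{1,K}$. For the bubble it follows from $\|\bub_K\|_{0,K}\le Ch|\bub_K|_{1,K}$.

\subsection{Reduction to the discrete divergence}

We define
\[
\delta_h(\u)=\sup_{q\in Q_h,\,q\neq0}\frac{b(\err\u,q)}{\|q\|_0}.
\]

\begin{prop}\label{prop:red}
The solution of Problem~\ref{pb:mini} satisfies
\[
\delta_h(\u)\le\|p-p_h\|_0\le C\Big(\delta_h(\u)+\inf_{q\in Q_h}\|p-q\|_0\Big).
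\]
\end{prop}

\begin{proof}
The field $\w=R_h\u-\u_h$ belongs to $\V_h$, and
\[
a(\w,\v)=b(\v,p-p_h),\qquad b(\w,q)=-b(\err\u,q)\qquad\forall\v\in\V_h,\ \forall q\in Q_h.
\]
Since $\|\div\w\|_0\le|\w|_1$, we obtain $\delta_h(\u)\le|\w|_1\le\|p-p_h\|_0$. Conversely, for $q\in Q_h$, the same equations give
\[
|\w|_1^2\le|\w|_1\|p-q\|_0+\delta_h(\u)\|q-p_h\|_0,
\]
while the inf-sup condition gives $\|q-p_h\|_0\le C(|\w|_1+\|p-q\|_0)$. Young's inequality concludes the proof.
\end{proof}

For $\v\in W^{2,\infty}(\Omega)^d$ vanishing on $\partial\Omega$, we introduce the nodal defects
\[
F_z(\v)=h^{-d-1}\,b(\err\v,\lambda_z),\qquad |F(\v)|^2=\sum_zF_z(\v)^2 ,
\]
where $z$ runs over all vertices. By~\eqref{eq:max},
\begin{equation}\label{eq:Fbound}
|F_z(\v)|\le C\|\v\|_{2,\infty}.
\end{equation}
For $\u$ as in (H), $\div\err\u$ has zero mean. Testing with $\sum_zF_z(\u)\lambda_z$ minus its mean, we deduce from Proposition~\ref{prop:red} that
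\begin{equation}\label{eq:Flower}
\|p-p_h\|_0\ge c\,h^{1+d/2}\,|F(\u)| .
\end{equation}

\section{Error expansion and upper bounds}\label{sec:exp}

\subsection{An expansion on arbitrary meshes}

\begin{prop}\label{prop:exp}
Let $\chi^{ij}=\err(x_ix_j)$. On every $(\sigma,h)$-mesh we have $\|\chi^{ij}\|_0+h|\chi^{ij}|_1\le Ch^2$, and
\[
\Big|\err v-\frac12\sum_{i,j}\partial_i\partial_jv\;\chi^{ij}\Big|_1\le Ch^2\|v\|_{4,\infty}\qquad\forall v\in W^{4,\infty}(\Omega).
\]
\end{prop}

\begin{proof}
Write $\chi^{ij}=\zeta^{ij}-\vartheta^{ij}$, where $\zeta^{ij}=x_ix_j-I_h(x_ix_j)$ and $\vartheta^{ij}\in Y_h^0$. We drop the indices and the sums over them. Clearly $|\chi|_1+|\vartheta|_1\le Ch$. Let $\psi\in H^1_0(\Omega)$ solve $-\Delta\psi=\chi$. By convexity $\|\psi\|_2\le C\|\chi\|_0$, and $|\chi|=|\zeta|\le Ch^2$ on $\partial\Omega$. Hence
\[
\|\chi\|_0^2=a(\chi,\psi-I_h\psi)-(\chi,\partial_{\mathbf n}\psi)_{\partial\Omega}\le Ch^2\|\chi\|_0 .
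\]

Now let $\|v\|_{4,\infty}=1$, $H=\frac12\partial_i\partial_jv$ and $g=\err v-H\chi$. We split $g=g_1+w_0$, with
\[
g_1=(v-I_hv-H\zeta)+(H\vartheta-J_H\vartheta),\qquad w_0=I_hv-R_hv+J_H\vartheta\in Y_h^0 .
\]
A Taylor expansion on each element and~\eqref{eq:super} give $|g_1|_1\le Ch^2$. For $w\in Y_h^0$, the product rule, Galerkin orthogonality and one integration by parts yield
\[
-a(g,w)=a(H\chi,w)=a(\chi,Hw-J_Hw)+(\chi\nabla H,\nabla w)+(\chi,\div(w\nabla H)).
\]
Each term on the right is bounded by $Ch^2|w|_1$. Taking $w=w_0$, we find
\[
|g|_1^2\le|g|_1|g_1|_1+Ch^2(|g|_1+|g_1|_1),
\]
and thus $|g|_1\le Ch^2$.
\end{proof}

\subsection{A finite test}

Let $\U^1,\dots,\U^m$ be a basis of the divergence free, homogeneous quadratic vector fields. We have $m=4$ for $d=2$ and $m=15$ for $d=3$. The pair $(\U^j,0)$ solves Problem~\ref{pb:stokes} with $\f=-\Delta\U^j$. We denote by $p_h^j$ the corresponding discrete pressure.

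\begin{thm}\label{thm:test}
If $\u\in W^{4,\infty}(\Omega)^d$ and $p\in H^2(\Omega)$, then on every $(\sigma,h)$-mesh
\[
\|p-p_h\|_0\le C\,\|\u\|_{4,\infty}\sum_{j=1}^m\|p_h^j\|_0+Ch^2\big(\|\u\|_{4,\infty}+\|p\|_2\big).
\]
In particular, for $s\le2$, a family of such meshes gives $\|p-p_h\|_0=O(h^s)$ for all these solutions if and only if $\|p_h^j\|_0=O(h^s)$ for $j=1,\dots,m$.
\end{thm}

\begin{proof}
By linearity we may assume $\|\u\|_{4,\infty}=1$. The quadratic part of the Taylor polynomial of $\u$ at $x$ is divergence free, so it equals $\sum_jH_j(x)\U^j$ with $\|H_j\|_{2,\infty}\le C$. Proposition~\ref{prop:exp} gives, for $q\in Q_h$,
\[
b(\err\u,q)=\sum_jb(\err\U^j,H_jq)+O(h^2)\|q\|_0 .
\]
By an inverse inequality, $\|H_jq-I_h(H_jq)\|_0\le Ch\|q\|_0$. We may thus replace $H_jq$ with $I_h(H_jq)$, at the cost of another term $O(h^2)\|q\|_0$. At the same cost we may subtract the mean of $I_h(H_jq)$, since $b(\err\U^j,1)=\int_{\partial\Omega}\err\U^j\cdot\mathbf n=O(h^2)$. Therefore $\delta_h(\u)\le C\sum_j\delta_h(\U^j)+Ch^2$. We conclude by applying Proposition~\ref{prop:red} to $\u$ and to each $\U^j$.
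\end{proof}

\subsection{Nearly symmetric meshes}

Let $S$ be a vertex or an edge of $\mesh$, and let $\iota_S$ be the point reflection in its center. The \emph{asymmetry} $\alpha_S$ is the least $\alpha\in[0,1]$ with the following property: there is a permutation $K\mapsto K'$ of the simplices containing $S$ such that the vertices of $K'$ can be matched with those of $\iota_SK$ within distance $\alpha h$. If no such $\alpha$ exists, we set $\alpha_S=1$. Summing over all vertices and edges, we define
\[
\mathcal A(\mesh)^2=h^d\sum_S\alpha_S^2 .
\]

\begin{thm}\label{thm:sym}
Under the assumptions of Theorem~\ref{thm:test},
\[
\|p-p_h\|_0\le C\big(h\,\mathcal A(\mesh)+h^2\big)\big(\|\u\|_{4,\infty}+\|p\|_2\big).
\]
\end{thm}

\begin{proof}
It suffices to show that $\delta_h(\U)\le Ch\mathcal A(\mesh)$ for $\U=\U^j$. By~\eqref{eq:split}, $\err\U=\mathbf g-\w$, where
\[
\mathbf g=\U-I_h\U-\sum_Kc_K(\U)\bub_K,\qquad \w=R_h^1\U-I_h\U .
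\]
For an edge $E=[z,z']$ let $\boldsymbol\omega_E=\lambda_z\nabla\lambda_{z'}-\lambda_{z'}\nabla\lambda_z$, so that $\nabla v=\sum_E(v(z')-v(z))\,\boldsymbol\omega_E$ for $v\in X_h$. Consider the integrals
\[
(\nabla(U_i-I_hU_i),\boldsymbol\omega_E)_K\quad(E\subset K),\qquad(\div\mathbf g,\lambda_z)_K\quad(z\in K).
\]
They are smooth, translation invariant functions of the vertices of $K$, homogeneous of degree $d$ and $d+1$, respectively. A point reflection changes a quadratic only by an affine function. Hence the first integral changes sign when $K$ is replaced with $\iota_EK$, and the second when $K$ is replaced with $\iota_zK$. Pairing $K$ with $K'$, we get
\[
|(\nabla(U_i-I_hU_i),\boldsymbol\omega_E)|\le C\alpha_Eh^d,\qquad|(\div\mathbf g,\lambda_z)|\le C\alpha_zh^{d+1}.
\]
Indeed, for small $\alpha_S$ the matching of the vertices maps $S$ onto itself, and otherwise the bounds are trivial. Since $|\w|_1^2=a(\U-I_h\U,\w)$, the first bound gives $|\w|_1\le Ch\mathcal A(\mesh)$. The second gives $|b(\mathbf g,q)|\le Ch\mathcal A(\mesh)\|q\|_0$ for $q\in Q_h$.
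\end{proof}

\begin{rem}\label{rem:uniform}
The Freudenthal triangulation of $\RE^d$ is invariant under integer translations and under $x\mapsto-x$. It is therefore symmetric about each vertex and each edge midpoint. In a uniform Freudenthal refinement~\cite{Bey} of an arbitrary initial mesh, $\alpha_S=0$ except for $O(h^{1-d})$ vertices and edges along the initial facets. Hence $\mathcal A(\mesh)\le Ch^{1/2}$, and the pressure has order $3/2$. The same holds whenever $\alpha_S\le Ch^{1/2}$ with $O(h^{1-d})$ exceptions.
\end{rem}

\section{A local obstruction}\label{sec:obs}

We write $x=(x',y)\in\RE^{d-1}\times\RE$ and $\zeta=y^2-I_hy^2$. The function $y^2$ is not the sum of an affine function and a multiple of $\bub_K$. By scaling and compactness, there is $c_0=c_0(\sigma)>0$ such that, for every simplex of a $(\sigma,h)$-mesh,
\begin{equation}\label{eq:c0}
\inf_{w\in Y_h}|y^2-w|_{1,K}^2\ge c_0h^2|K| .
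\end{equation}

Given $A,T\ge2$, let $G$ be one of the boxes
\[
G_{\rm wall}=(-A,A)^{d-1}\times(0,T),\qquad G_{\rm int}=(-A,A)^{d-1}\times(-2,T).
\]
We consider a conforming simplicial mesh covering $\overline G$, and a Lipschitz vector field $\e$ on it, with the following properties for some $M\ge1$.
\begin{enumerate}[({A}1)]
\item Each simplex has diameter at most $Mh$ and contains a ball of radius $h/M$. Those meeting $G\cap\{0<y<1\}$ have diameter at most $h$ and contain a ball of radius $\sigma h$.
\item $|\nabla\e|\le Mh$, $e_d-y^2\in Y_h$, and $a(e_i,w)=0$ for all $i$ and all $w\in Y_h$ vanishing outside $G$.
\item If $G=G_{\rm wall}$, the mesh lies in $\{y\ge0\}$ and $\e=\mathbf0$ on $\{y=0\}$. If $G=G_{\rm int}$, then $|\nabla\zeta|^2\le c_0h^2/4$ on $G\cap\{-2<y<-1\}$.
\end{enumerate}

\begin{prop}\label{prop:obs}
There are $A$, $T$ and $h_*>0$, depending only on $d$, $\sigma$ and $M$, with the following property. If $h\le h_*$ and \emph{(A1)--(A3)} hold, then $|(\div\e,\lambda_z)|\ge h^{d+3}$ for some vertex $z\in\overline G$.
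\end{prop}

\begin{proof}
Fix $A$ and $T$, and suppose that the conclusion fails along a sequence of meshes and fields with $h\to0$. We shall reach a contradiction if $T$ and then $A$ are large enough. In this proof $C_M$ depends only on $d$ and $M$. Along a subsequence,
\[
h^{-2}\,\nabla e_d\cdot\nabla\zeta\rightharpoonup\mu\quad\text{weakly$*$ in }L^\infty(G),\qquad|\mu|\le C_M .
\]

\emph{Step 1: a constraint on $\mu$.} Let $\phi$ be smooth on $\overline G$ and vanish near $\partial G$. In the wall case we relax this on $\{y=0\}$, where we only ask that $\nabla\phi=\mathbf0$. Put $\w=\nabla\phi$ and $q=\Delta\phi$. Two integrations by parts give
\[
a(\e,\w)=-(\e,\nabla q)=(\div\e,q).
\]
There are no boundary terms, because $\e=\mathbf0$ on the wall. Moreover $a(\e,I_h\w)=0$ by (A2). Hence
\[
a(\e,\w-I_h\w)=(\div\e,q-I_hq)+\sum_zq(z)(\div\e,\lambda_z)=O(h^3).
\]
Let $\Lambda$ be the sum of the absolute values of all third derivatives of $\phi$ other than $\partial_y^3\phi$. By a Taylor expansion on each simplex,
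\[
|\nabla(w_d-I_hw_d)-\tfrac12\partial_y^3\phi\,\nabla\zeta|+\sum_{i<d}|\nabla(w_i-I_hw_i)|\le C_Mh\Lambda+O(h^2).
\]
Dividing the previous identity by $h^2$ and passing to the limit, we obtain
\begin{equation}\label{eq:constraint}
\Big|\int_G\mu\,\partial_y^3\phi\Big|\le C_M\int_G\Lambda .
\end{equation}

\emph{Step 2: $\mu$ is an energy density.} Let $f_h=(e_d-\bar e_d)/h$, where $\bar e_d$ is the mean of $e_d$ on $G$. These functions are uniformly Lipschitz. Along a further subsequence they converge to some $f$, uniformly and weakly in $H^1(G)$. By (A2), $f$ is harmonic, hence smooth in $G$.

Fix $\omega\in C_c^\infty(G)$. Near the support of $\omega$, the function $v_h=f_h-\zeta/h-I_hf$ belongs to $Y_h$, has bounded gradient and tends to zero uniformly. By (A2) and~\eqref{eq:super},
\[
0=a(f_h,J_\omega v_h)=\int_G\omega\,\nabla f_h\cdot\nabla v_h+o(1).
\]
Since $\nabla(f_h-f)$ and $\nabla\zeta/h$ tend to zero weakly, it follows that
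\begin{equation}\label{eq:mu}
\int_G\omega\mu=\lim\int_G\omega\,|\nabla(f_h-f)|^2=\lim\int_G\omega\,\nabla(f_h-f)\cdot\frac{\nabla\zeta}h .
\end{equation}
Now take $\omega\ge0$. In the first limit we may replace $f$ with $I_hf$, and $h(f_h-I_hf)-y^2$ belongs locally to $Y_h$. Then~\eqref{eq:c0} and (A1) give
\begin{equation}\label{eq:mulow}
\mu\ge c_0\quad\text{a.e. on }G\cap\{0<y<1\}.
\end{equation}
If $G=G_{\rm int}$, we apply the Cauchy--Schwarz inequality to the second limit in~\eqref{eq:mu} and use the first. Together with (A3), this gives
\begin{equation}\label{eq:muup}
\mu\le c_0/4\quad\text{a.e. on }G\cap\{-2<y<-1\}.
\end{equation}

\emph{Step 3: choice of $\phi$.} Fix $\rho\in C_c^\infty(0,1)$ with $\rho\ge0$ and $\int\rho=1$. Define $\psi_0$ by
\[
\begin{aligned}
&\psi_0'''=\rho,\quad\psi_0(0)=\psi_0'(0)=0,\quad\psi_0''(0)=-1&&\text{if }G=G_{\rm wall},\\
&\psi_0'''=\rho-\rho(\cdot+2),\quad\psi_0=0\text{ for }y\le-2&&\text{if }G=G_{\rm int}.
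\end{aligned}
\]
In both cases $\psi_0$ is affine for $y\ge1$. Let $\psi(y)=\psi_0(y)\kappa(y/T)$, where $\kappa$ is a fixed smooth function equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. Then $\psi'''-\psi_0'''$ has $L^1$ norm at most $C/T$. By~\eqref{eq:mulow} and~\eqref{eq:muup}, for a.e.\ $x'$,
\[
\int\mu(x',y)\,\psi'''(y)\,dy\ge c_0-\frac{c_0}4-\frac{C_M}T\ge\frac{c_0}2 ,
\]
provided that $T$ is large in terms of $c_0$ and $M$. We fix such a $T$.

Finally, take $\phi=\eta(x'/A)\psi(y)$, where $\eta\in C_c^\infty((-1,1)^{d-1})$ is fixed, $\eta\ge0$ and $\int\eta=1$. The left hand side of~\eqref{eq:constraint} is at least $c_0A^{d-1}/2$. Each term of $\Lambda$ contains a derivative in $x'$, so the right hand side is at most $C(M,T)A^{d-2}$. This is a contradiction for large $A$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section (H) holds, and constants may also depend on $\u$. We choose coordinates so that $x_0=0$, the facet through $x_0$ lies in $\{y=0\}$, and $\Omega\subset\{y>0\}$. Let $\U$ be the second order Taylor polynomial of $\u$ at $0$. It is divergence free and vanishes on $\{y=0\}$. On the facet, $\u=\mathbf0$ and $\div\u=0$ imply $\nabla u_d=\mathbf0$. Therefore
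\[
U_d=\gamma y^2,\qquad\gamma=\tfrac12\Delta u_d(0)\neq0 .
\]
Let $B_r$ be the ball of radius $r$ about $0$, and let $\eta_1\in C_c^\infty(B_2)$ equal $1$ on $B_1$. For small $r$ we set
\[
\widetilde\u=\u+\eta_1(x/r)(\U-\u).
\]
This field vanishes on $\partial\Omega$ and equals $\U$ on $\Omega\cap B_r$. Moreover, $\|\u-\widetilde\u\|_{2,\infty}\to0$ as $r\to0$. By~\eqref{eq:Fbound},
\begin{equation}\label{eq:freeze}
\max_z|F_z(\u)-F_z(\widetilde\u)|\le\nu(r),\qquad\nu(r)\to0\text{ as }r\to0,
\end{equation}
uniformly in the mesh. The radius $r$ will always be chosen last.

Proposition~\ref{prop:obs} will be applied after rescaling. Let $L\ge1/h_*$ be fixed and $\ell=Lh$, and suppose that the simplices meeting $\bar x+\ell\overline G$ lie in $\overline\Omega\cap B_r$. In the variable $(x-\bar x)/\ell$ the mesh parameter is $1/L$. By~\eqref{eq:max}, the field $\e=\err\widetilde\u/(\gamma\ell^2)$ satisfies (A2), with a constant $M$ that depends on $\Omega$, $\u$ and the regularity of the mesh, but not on $A$, $T$, $L$ or $r$. If (A1) and (A3) also hold, we obtain
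\begin{equation}\label{eq:box}
|F_z(\widetilde\u)|\ge|\gamma|L^{-2}\quad\text{for some vertex }z\in\bar x+\ell\overline G .
\end{equation}

\subsection{The barrier at order $3/2$}

\begin{thm}\label{thm:wall}
Assume \emph{(H)}. There are $c,h_0>0$, depending only on $\Omega$, $\sigma$ and $\u$, such that on every $(\sigma,h)$-mesh with $h\le h_0$
\[
\|p-p_h\|_0\ge c\,h^{3/2}.
\]
\end{thm}

\begin{proof}
Take $G=G_{\rm wall}$ and $\bar x$ on the facet. Then (A1) and (A3) hold. Fix $L=1/h_*$, and then $r$ such that $\nu(r)\le|\gamma|L^{-2}/2$. There are at least $ch^{1-d}$ disjoint boxes $\bar x+\ell\overline G$ in $B_{r/2}$. By~\eqref{eq:box} and~\eqref{eq:freeze}, each contains a vertex with $|F_z(\u)|\ge|\gamma|L^{-2}/2$. Hence $|F(\u)|^2\ge ch^{1-d}$, and~\eqref{eq:Flower} gives the result.
\end{proof}

\subsection{Randomly perturbed meshes}

Let $\mesh$ be a $(\sigma,h)$-mesh. We denote by $\mesh(\xi)$ the mesh obtained by moving each interior vertex $z$ to $z+h\xi_z$. There is $\varepsilon_0(\sigma)>0$ such that, if all $\xi_z$ lie in $[-\varepsilon_0,\varepsilon_0]^d$, the piecewise linear displacement has Lipschitz constant at most $1/4$. In that case $\mesh(\xi)$ is a $(\sigma/4,2h)$-mesh of $\Omega$. In the definition of $F_z$ we keep the parameter $h$ of $\mesh$.

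\begin{thm}\label{thm:random}
Assume \emph{(H)} and let $0<\varepsilon\le\varepsilon_0$. There are $c,h_0>0$, depending only on $\Omega$, $\sigma$, $\u$ and $\varepsilon$, with the following property. Let $\mesh$ be any $(\sigma,h)$-mesh with $h\le h_0$, and let the $\xi_z$ be independent and uniformly distributed in $[-\varepsilon,\varepsilon]^d$. Then the MINI pressure on $\mesh(\xi)$ satisfies
\[
\mathbb P\big(\|p-p_h\|_0\ge c\,h\big)\ge1-\exp(-c\,h^{-d}).
\]
\end{thm}

The proof rests on two lemmas. The first shows that every block of vertices of a certain fixed size produces a defect, whatever the other vertices do. To prove it, we find one large deformation of the block to which Proposition~\ref{prop:obs} applies. We then pass to small displacements, using that the defect is a rational function of the vertex positions.

\begin{lem}\label{lem:block}
There are a box $\widehat G$ and numbers $L,N,t>0$, independent of $h$ and $r$, with the following property. Let $\ell=Lh$, and let $\bar x+\ell\widehat G\subset\Omega\cap B_r$ have distance at least $\ell$ from $\partial(\Omega\cap B_r)$. Let $Z$ be the set of vertices of $\mesh$ in this box. Then $\#Z\le N$ and, for any fixed values $\xi_z\in[-\varepsilon,\varepsilon]^d$, $z\notin Z$,
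\[
\mathbb E_Z\sum_{z\in Z}F_z(\widetilde\u)^2\ge t,
\]
where $\mathbb E_Z$ is the expectation with respect to $(\xi_z)_{z\in Z}$.
\end{lem}

\begin{proof}
\emph{Step 1: one configuration with a defect.} On a $(\sigma,h)$-mesh we have $|\nabla\zeta|\le C_\sigma h$. Under a map $(x',y)\mapsto(x',\theta y+\mathrm{const})$ with $0<\theta\le1$, the values of $\zeta$ are multiplied by $\theta^2$, so on the image mesh $|\nabla\zeta|\le\theta C_\sigma h$. Fix $\theta$ such that $\theta^2C_\sigma^2\le c_0/4$.

Let $\Theta$ be a smooth increasing diffeomorphism of $\RE$ that is the identity outside an interval $(-T_0,-1/2)$ and has slope $\theta$ on $\Theta^{-1}([-3,-3/4])$. Put
\[
\Phi(x',y)=\big(x',\ y+\eta_A(x')(\Theta(y)-y)\big).
\]
Here $0\le\eta_A\le1$, $\eta_A=1$ on $[-A-1,A+1]^{d-1}$, $\eta_A=0$ outside $[-A-2,A+2]^{d-1}$, and the derivatives of $\eta_A$ are bounded independently of $A$. Then $\Phi$ is a diffeomorphism, and the derivatives of $\Phi$ and $\Phi^{-1}$ are bounded independently of $A$. We set
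\[
\widehat G=(-A-3,A+3)^{d-1}\times(-T_0-1,T+1),\qquad\Phi_\ell(x)=\bar x+\ell\,\Phi\big((x-\bar x)/\ell\big).
\]
Let $\xi^*$ be the configuration that sends each $z\in Z$ to $\Phi_\ell(z)$ and leaves the other $\xi_z$ at their fixed values.

We have $\|\nabla(I_h\Phi_\ell-\Phi_\ell)\|_{0,\infty}\le C(\sigma,\theta)/L$. For large $L$, therefore, $(I_h\Phi_\ell)\circ\Phi_\ell^{-1}$ differs from the identity by a map with Lipschitz constant at most $1/4$. The displacements of the vertices outside $Z$ only affect simplices on which $\Phi_\ell$ is the identity. Thus $\mesh(\xi^*)$ is a conforming mesh of $\Omega$, its simplices keep their orientation, and its regularity constants depend only on $\sigma$ and $\theta$.

It follows that, on $\mesh(\xi^*)$ and for $G=G_{\rm int}$, (A1) and (A2) hold with a constant $M$ independent of $A$, $T$, $L$ and $r$. Condition (A3) holds by the choice of $\theta$. We now fix $A$, $T$ and $h_*$ by Proposition~\ref{prop:obs}, and then a large $L\ge1/h_*$. This bounds $\#Z$ by some $N$, and $|\xi^*_z|$ by a constant. By~\eqref{eq:box}, there is $z_*\in Z$ such that
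\begin{equation}\label{eq:star}
|F_{z_*}(\widetilde\u)|\ge|\gamma|L^{-2}\qquad\text{on }\mesh(\xi^*).
\end{equation}

\emph{Step 2: rational dependence.} From now on $\xi=(\xi_z)_{z\in Z}$ is either $\xi^*$ or a point of $[-\varepsilon,\varepsilon]^{d\,\#Z}$. We call a simplex \emph{moving} if it has a vertex in $Z$, and we let $Z^+$ be the set of vertices of the moving simplices. Both sets have bounded cardinality. On a moving simplex we have $\widetilde\u=\U$, and the quantities
\[
|K|,\qquad|K|\nabla\lambda_z,\qquad W_K=|K|^2\sum_{z\in K}|\nabla\lambda_z|^2
\]
are polynomials in $\xi$ of bounded degree.

In the linear system for a component of $R_h^1\widetilde\u$, we eliminate all unknowns outside $Z^+$. The remaining matrix $\mathsf S(\xi)$ is a constant matrix plus the stiffness matrices of the moving simplices, whose entries are polynomials divided by $|K|$. The remaining load is a constant vector plus terms $-\Delta U_i\,|K|/(d+1)$. By~\eqref{eq:split}, the bubble coefficient of a moving simplex is a constant multiple of $|K|^2/W_K$. The defect $F_{z_*}(\widetilde\u)$ involves only moving simplices. By Cramer's rule,
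\[
F_{z_*}(\widetilde\u)=\frac{P(\xi)}{D(\xi)},\qquad D(\xi)=\det\mathsf S(\xi)\prod_{K\text{ moving}}|K|^{\#Z^+}W_K,
\]
where $P$ is a polynomial whose degree is bounded in terms of $N$ and $\sigma$.

The stiffness matrices of all the configurations considered are spectrally equivalent, element by element. Hence so are their Schur complements $\mathsf S(\xi)$, which have bounded size. Moreover $|K|\simeq h^d$ and $W_K\simeq h^{2d-2}$. Thus $0<D(\xi)\le CD(\xi^*)$.

Finally, $P$ lies in a space of polynomials of bounded degree in a bounded number of variables, and $\xi^*$ lies in a bounded set. By equivalence of norms, $P(\xi^*)^2\le C\,\mathbb E_ZP^2$, where $C$ also depends on $\varepsilon$. With~\eqref{eq:star}, we conclude that
\[
\mathbb E_ZF_{z_*}(\widetilde\u)^2\ge c\,\frac{P(\xi^*)^2}{D(\xi^*)^2}\ge c\,\gamma^2L^{-4}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lip}
Let $F$ and $F'$ be the vectors $(F_z(\u))_z$ on $\mesh(\xi)$ and $\mesh(\xi')$, where all $\xi_z,\xi_z'\in[-\varepsilon_0,\varepsilon_0]^d$. Then $|F-F'|\le C|\xi-\xi'|$ in the Euclidean norms.
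\end{lem}

\begin{proof}
Let $\Psi$ be the piecewise affine map from $\mesh(\xi)$ onto $\mesh(\xi')$, and let $s|_K=\max_{z\in K}|\xi_z-\xi_z'|$. Then
\[
|\Psi(x)-x|\le hs,\qquad|\nabla\Psi-\mathrm{Id}|\le Cs,\qquad\|s\|_0\le Ch^{d/2}|\xi-\xi'| .
\]
Composition with $\Psi$ preserves hat functions and bubbles. Let $\e$ be the Ritz error of $\u$ on $\mesh(\xi)$, and let $\widehat\e$ be the Ritz error on $\mesh(\xi')$ composed with $\Psi$. Then
\[
\widehat\e-\e=\mathbf g+\w,\qquad\mathbf g=(\mathrm{Id}-I_h)(\u\circ\Psi-\u),\qquad\w\in\V_h .
\]
On a simplex $K$, the field $\mathbf g$ does not change if we subtract from $\u$ its first order Taylor polynomial at $x_K$. After this subtraction, $|\nabla(\u\circ\Psi-\u)|\le Chs$ on $K$. Hence $|\nabla\mathbf g|\le Chs$.

We pull back the Galerkin orthogonality from $\mesh(\xi')$ and use $|\nabla\widehat\e|\le Ch$, which follows from~\eqref{eq:max}. This gives $|a(\widehat\e-\e,\v)|\le Ch\|s\|_0|\v|_1$ for $\v\in\V_h$. With $\v=\w$ we obtain $|\widehat\e-\e|_1\le Ch\|s\|_0$. The same change of variables shows that
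\[
h^{d+1}|F_z-F_z'|\le C\int_\Omega\lambda_z\big(|\nabla(\widehat\e-\e)|+hs\big).
\]
Squaring and summing over $z$, we find $h^{2d+2}|F-F'|^2\le Ch^{d+2}\|s\|_0^2\le Ch^{2d+2}|\xi-\xi'|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Choose $r$ such that $N\nu(r)^2\le t/4$. By Lemma~\ref{lem:block} and~\eqref{eq:freeze}, each block $Z$ satisfies
\begin{equation}\label{eq:perblock}
\mathbb E_Z\sum_{z\in Z}F_z(\u)^2\ge t/4 .
\end{equation}
There are at least $ch^{-d}$ disjoint blocks, so $\mathbb E|F(\u)|^2\ge ch^{-d}$. Since $|F(\u)|\le Ch^{-d/2}$ by~\eqref{eq:Fbound}, we get $\mathbb E|F(\u)|\ge c_1h^{-d/2}$ for some $c_1>0$.

The uniform measure on a cube $[-\varepsilon,\varepsilon]^n$ is the image of the standard Gaussian measure under an $\varepsilon$-Lipschitz map. By Lemma~\ref{lem:lip}, $|F(\u)|$ is thus a $C\varepsilon$-Lipschitz function of a Gaussian vector. The Gaussian concentration inequality~\cite{Ledoux} states that a $\Lambda$-Lipschitz function $g$ of such a vector satisfies $\mathbb P(g\le\mathbb Eg-\tau)\le\exp(-\tau^2/(2\Lambda^2))$. Therefore
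\[
\mathbb P\big(|F(\u)|\le\tfrac12c_1h^{-d/2}\big)\le\exp(-ch^{-d}),
\]
and~\eqref{eq:Flower} concludes the proof.
\end{proof}

\begin{rem}
For $p\in H^1(\Omega)$, the lower bound of Theorem~\ref{thm:random} matches the standard upper bound, so the order is exactly one. Since $\varepsilon$ is arbitrary, no quality condition that is stable under small displacements of the vertices can imply superconvergence. This includes strict bounds on the angles, however close they are to those of a given regular mesh.
\end{rem}

\begin{cor}\label{cor:all}
Let $\u\in W^{4,\infty}(\Omega)^d$ satisfy \emph{(H)} and let $p\in H^2(\Omega)$. There is a quasi-uniform family of meshes with $ch^s\le\|p-p_h\|_0\le Ch^s$ if and only if $1\le s\le3/2$.
\end{cor}

\begin{proof}
Necessity follows from the standard estimate and Theorem~\ref{thm:wall}. The case $s=1$ is Theorem~\ref{thm:random}, and the case $s=3/2$ follows from Remark~\ref{rem:uniform} and Theorem~\ref{thm:wall}. For $1<s<3/2$, start from the uniform refinements of Remark~\ref{rem:uniform} and perturb only $n=\lceil h^{2s-2-d}\rceil$ disjoint blocks. By~\eqref{eq:perblock}, some outcome has $|F(\u)|^2\ge cn$, so its error is at least $ch^s$. On the other hand, $\mathcal A^2\le C(h+nh^d)\le Ch^{2s-2}$, and Theorem~\ref{thm:sym} gives the upper bound.
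\end{proof}

\begin{rem}
If a uniform refinement is perturbed with amplitude $\varepsilon$, then $\mathcal A\le C(h^{1/2}+\varepsilon)$. For solutions as in Corollary~\ref{cor:all}, Theorems~\ref{thm:sym} and~\ref{thm:wall} give
\[
ch^{3/2}\le\|p-p_h\|_0\le C(h^{3/2}+\varepsilon h),
\]
with constants independent of $\varepsilon$. The error is thus of size $h^{3/2}$ as long as $h\ge\varepsilon^2$, although its asymptotic order is one. This is a possible explanation of the rates observed on smoothed unstructured meshes.
\end{rem}

\section{Static condensation and a second order pressure}\label{sec:cond}

We now treat the finite and the virtual element together, with $\u=\mathbf0$ on $\partial\Omega$. The space $W_h$ is either $X_h$ or, for $d=2$, the enhanced virtual element space of degree one used in~\cite{BCP}, without boundary conditions. In the second case, each polygon has diameter at most $h$, is star-shaped with respect to a ball of radius $\sigma h$, and has vertices at least $\sigma h$ apart. We write $I_h$ for the nodal interpolant onto $W_h$, $x_K$ for a point of $K$, and $\Pi$ for the elementwise $L^2$ projection onto affine functions.

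Once the bubbles are eliminated~\cite[Section~11]{BCP}, both methods are posed on $\mathbb V_h=(W_h\cap H^1_0(\Omega))^d\times(W_h\cap L^2_0(\Omega))$, with the forms
\[
\begin{aligned}
B_h[(\w,\pi),(\v,q)]&=\sum_K\Big[a_h^K(\w,\v)-(\div\v,\Pi\pi)_K+(\div\w,\Pi q)_K\\
&\qquad\qquad+\tau_K(\nabla\Pi\pi,\nabla\Pi q)_K+S^K(\pi-\Pi\pi,q-\Pi q)\Big],\\
\mathcal F_h(\v,q)&=(\f_h,\v)+\sum_K\tau_K(\f_K,\nabla\Pi q)_K .
\end{aligned}
\]
For the finite element, $a_h^K=a^K$, $\f_h=\f$, and $\f_K$ is the mean of $\f$ with weight $\bub_K$. For the virtual element, $\f_h|_K=\f_K$ is the mean of $\f$ on $K$. In both cases $a_h^K$ is bounded in $|\cdot|_{1,K}$ and is exact when one entry is affine, $S^K$ is bounded in $L^2(K)$, and $0<\tau_K\le Ch^2$. Moreover, $B_h$ satisfies a uniform inf-sup condition on $\mathbb V_h$ in the norm $|\v|_1+\|q\|_0$. This is inherited from the full systems (\cite{ABF} and~\cite[Section~8]{BCP}), because the inverse of a Schur complement is a block of the inverse.

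For $\w\in H^2(K)^d$, we define the local residual
\[
\mathcal R^K_{\w}(\v,q)=a^K(\w,\v)-a_h^K(I_h\w,\v)+(\div(\w-I_h\w),\Pi q)_K-\tau_K(\Delta\w,\nabla\Pi q)_K .
\]
When $\w$ is quadratic, it is computable from the degrees of freedom by integration by parts. It vanishes when $\w$ is affine. Hence, by the interpolation estimate,
\begin{equation}\label{eq:res}
|\mathcal R^K_{\w}(\v,q)|\le Ch\,|\w|_{2,K}\big(|\v|_{1,K}+\|q\|_{0,K}\big).
\end{equation}
Given $L\ge1$, let $\mathsf Q_K\v$ be the quadratic least squares fit to the values of $\v$ at the vertices within distance $Lh$ of $x_K$. Let $(\u^0,p^0)\in\mathbb V_h$ be the condensed MINI solution.

\begin{pb}\label{pb:corr}
For $n\ge0$, find $(\u^{n+1},p^{n+1})\in\mathbb V_h$ such that
\[
B_h[(\u^{n+1},p^{n+1}),(\v,q)]=\mathcal F_h(\v,q)-\sum_K\mathcal R^K_{\mathsf Q_K\u^n}(\v,q)\qquad\forall(\v,q)\in\mathbb V_h .
\]
\end{pb}

\begin{thm}\label{thm:corr}
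There is $L$, independent of $h$ and of the particular mesh, such that, if $\u\in H^3(\Omega)^d$ and $p\in H^2(\Omega)$,
\[
|I_h\u-\u^n|_1+\|p-p^n\|_0\le C\,(2^{-n}h+h^2)\big(\|\u\|_3+\|p\|_2\big)\qquad\forall n\ge0 .
\]
\end{thm}

\begin{proof}
Let $\|\u\|_3+\|p\|_2=1$, so that $\|\f\|_1\le C$. Using $\f=-\Delta\u+\nabla p$ and $\div\u=0$, we have
\[
\mathcal F_h(\v,q)-B_h[(I_h\u,I_hp),(\v,q)]=\sum_K\mathcal R^K_{\u}(\v,q)+E(\v,q),
\]
where
\[
\begin{aligned}
E(\v,q)=(\f_h-\f,\v)+\sum_K\Big[&-(\div\v,p-\Pi I_hp)_K-S^K(I_hp-\Pi I_hp,q-\Pi q)\\
&+\tau_K\big(\f_K-\f+\nabla(p-\Pi I_hp),\nabla\Pi q\big)_K\Big].
\end{aligned}
\]
Standard approximation and inverse estimates give $|E(\v,q)|\le Ch^2(|\v|_1+\|q\|_0)$.

Next we bound the fit. Let $D_K^j$ be the intersection of $\overline\Omega$ with the ball of radius $jLh$ about $x_K$. By convexity, $D_K^1$ contains a ball $B$ of radius $cLh$. For large $L$, each point of the concentric ball $B'$ of half the radius lies within $h$ of a vertex in $B$. Hence every quadratic $Q$ satisfies
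\[
\|Q\|_{0,B'}^2\le Ch^d\sum_{z\in D_K^1}Q(z)^2+CL^{-2}\|Q\|_{0,B'}^2 .
\]
For large $L$ the last term is absorbed. In particular the fit is well defined, and it reproduces quadratics. For $v\in W_h$, let $\bar v$ be its mean on $D_K^2$. Since the fit is an orthogonal projection of the nodal values, scaling and the Poincar\'e inequality give
\begin{equation}\label{eq:fit}
|\nabla^2\mathsf Q_Kv|^2\le C(Lh)^{-4-d}h^d\sum_{z\in D_K^1}|v(z)-\bar v|^2\le C(Lh)^{-2-d}|v|_{1,D_K^2}^2 ,
\end{equation}
with $C$ independent of $L$. The sets $D_K^2$ overlap at most $CL^d$ times, so
\[
\sum_K|\mathsf Q_Kv|_{2,K}^2\le C(Lh)^{-2}|v|_1^2 .
\]
Applying~\eqref{eq:fit} to $I_h(\u-\mathbf Q)$, where $\mathbf Q$ is a Bramble--Hilbert approximation of $\u$ on $D_K^3$, we also find $\sum_K|\u-\mathsf Q_KI_h\u|_{2,K}^2\le C_Lh^2$.

Let $p_I$ be $I_hp$ minus its mean, which is $O(h^2)$, and let $E_n=|I_h\u-\u^n|_1+\|p_I-p^n\|_0$. Constant pressures do not affect $B_h$. Stability and~\eqref{eq:res} therefore give $E_0\le Ch$. Moreover,
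\[
B_h[(\u^{n+1}-I_h\u,p^{n+1}-p_I),\cdot\,]=\sum_K\mathcal R^K_{\mathsf Q_K(I_h\u-\u^n)}+\sum_K\mathcal R^K_{\u-\mathsf Q_KI_h\u}+E .
\]
By stability, \eqref{eq:res} and the bounds on the fit, $E_{n+1}\le CL^{-1}E_n+C_Lh^2$, with $C$ independent of $L$. We choose $L\ge2C$ and iterate.
\end{proof}

\begin{rem}
After $\lceil\log_2(1/h)\rceil$ solves, all with the matrix of the original method, the pressure has the full approximation order of its space. The regularity required is that of the lowest order Taylor--Hood element, and no edge unknowns are introduced.
\end{rem}

\section{Conclusions}\label{sec:concl}

The order $3/2$ of the MINI pressure is not a property of the element on general meshes. For flows satisfying (H), it is the best order that any quasi-uniform family can give, and it is attained on nearly symmetric meshes in two and three dimensions. It is lost, with overwhelming probability, under arbitrarily small random displacements of the vertices, so the classical first order estimate is generically sharp. Finitely many quadratic flows determine which order a given family guarantees, and a correction of the load restores second order on all of them.

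The lower bounds are proved for the finite element only. They use that the density $\mu$ in~\eqref{eq:mu} is positive, which comes from Galerkin orthogonality and is not guaranteed for the stabilized forms of the virtual element. The constants in Theorem~\ref{thm:random} come from compactness and are not explicit. Graded meshes, nonconvex domains and higher degrees are not covered.

\end{document}
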